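\documentclass[a4paper,11pt,twoside]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{indentfirst}

\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Bifurcations of Finsler geodesics at focal points:\\ an elementary proof
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 53C22, 37J20, 53C60.
\endgraf
{\it Key words and phrases.}
Finsler geodesic, focal point, exponential map, bifurcation, generating function, gradient flow.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

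\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
G.~Lu refined the Morse--Littauer--Savage theorem by showing that Finsler geodesics
bifurcate at a conjugate or focal point according to an alternative of Rabinowitz's type.
We give a short proof of his theorem in its general form, including the assertion about
geodesics of different lengths. The Gauss lemma turns the problem into a critical point
problem for an explicit function of $m$ variables, where $m$ is the multiplicity of the
focal point. The required critical points are then found by following one gradient
trajectory for each ray from the origin. The argument needs only the implicit function
theorem and basic facts about ordinary differential equations.}
\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}

A smooth map can be injective near a critical point, but an exponential map cannot.
This was proved by Morse and Littauer \cite{ML} for analytic Finsler metrics and by
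Savage \cite{Sa} for smooth ones, and Warner \cite{Wa} gave another proof.
See \cite{PPT} and \cite{BK} for semi-Riemannian and sub-Riemannian versions.

A principal result of Lu's paper \cite{LuII} describes how injectivity fails.
Let $\gamma(\mu)$ be conjugate to $\gamma(0)$ along a geodesic $\gamma$. Then other geodesics
from $\gamma(0)$, close to $\gamma$, reach $\gamma(\lambda)$ in at least one of three patterns:
infinitely many for $\lambda=\mu$, at least one for each $\lambda\ne\mu$ near $\mu$, or at least
two for each nearby $\lambda$ on one side of $\mu$. In the last pattern two of them have
different lengths, provided the multiplicity exceeds one and their number is finite.
This is \cite[Theorem~5.6]{LuII}. Its general forms, for geodesics leaving a submanifold,
are \cite[Theorems~5.4 and~5.5]{LuII}. We reprove all three theorems. The results of
\cite{LuII} on periodic solutions and on families of metrics are not treated here.

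The proof in \cite{LuII} modifies the Lagrangian near the zero section and applies
\cite[Theorem~1.9]{LuI}. That theorem is proved on spaces of curves. It depends on
Duistermaat's index theorem \cite{Du}, on parameterized splitting theorems \cite{Lu22, Lu24},
and on a finite-dimensional form of Rabinowitz's theorem \cite{Ra}. The latter has proofs by
minimax and deformation methods \cite{Ra, IS, CH}, by Morse theory \cite{Ch} and by the Conley
index \cite{CW}. The assertion about lengths comes from \cite[Theorem~1.2]{Lu24}, whose proof
combines critical groups, an Euler characteristic count, the mountain pass theorem and Hofer's
description of mountain pass points.

None of these results is used below. Our proof has two parts.

\textsf{An explicit reduction}: The Gauss lemma gives a formula for a function $f_\lambda$ near
$0\in\R^m$ whose critical points are geodesics ending at $\gamma(\lambda)$. One differentiation
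shows that $0$ turns from a minimum into a maximum as $\lambda$ passes $\mu$.
The function $f_\lambda$ is a generating function in mixed position and momentum variables.
This device is classical \cite[Appendix~12]{Ar}, \cite{Ho}; see \cite{MO} for its use in the study
of conjugate loci. The sign of the crossing is the familiar positivity behind the Morse index
theorem \cite{Du}.

\textsf{A shooting argument}: Walk along a ray from a local minimum to the first point outside
its basin of attraction. The descending trajectory of that point leads to another critical point.
Looking for critical points on the boundary of a basin is a known idea \cite{LS, BT}.
The estimate that confines the trajectory is of the ``potential well'' kind used in \cite{IS, CH},
and the division into cases by the sign of $f_\mu$ goes back to \cite{Ra}.
Our observation is that this one construction gives the whole alternative: either it produces two
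different critical values, or every ray carries a critical point. No minimax value or
topological invariant is needed.

\textsf{Structure of the paper}: Section~\ref{sec:main} contains the statements and
Section~\ref{sec:prelim} the facts about geodesics that we use. The two parts of the argument
occupy Sections~\ref{sec:red} and~\ref{sec:alt}, and Section~\ref{sec:proofs} puts them together.

\medskip
\noindent\textbf{Basic assumptions and conventions}.
As in \cite{LuII}, $M\subset\R^N$ is a $C^7$ manifold of dimension $n$, and $P\subset M$ is a
$C^7$ submanifold of smaller dimension, both without boundary. The Finsler metric $F$ is of class
$C^\ell$ off the zero section, $3\le\ell\le6$, and need not be reversible or complete.
We put $L=F^2/2$; its fiberwise Hessian is positive definite off the zero section.
All geodesics have constant nonzero speed. The open ball of radius $r$ about $0\in\R^m$ is $B_r$.

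\section{Statement of main results}\label{sec:main}

Let $TP^\bot$ be the set of nonzero vectors $u\in T_qM$, $q\in P$, for which the fiber derivative
$\partial_{\dot x}L(u)$ vanishes on $T_qP$. Write $\gamma_u$ for the geodesic with initial
velocity $u$. It \textsf{leaves $P$ perpendicularly} if $u\in TP^\bot$.

\begin{assumption}\label{ass}
We fix $v\in TP^\bot$ and $\tau>0$ such that $\gamma=\gamma_v$ is defined on $[0,\tau]$.
\end{assumption}

For $\lambda\in(0,\tau]$, let $\mathcal G_\lambda$ be the set of geodesics
$\alpha:[0,\lambda]\to M$, other than $\gamma|_{[0,\lambda]}$, that leave $P$ perpendicularly and
satisfy $\alpha(\lambda)=\gamma(\lambda)$. For $\alpha\in\mathcal G_\lambda$ put
\[
d_j(\alpha)=\big\|\alpha-\gamma|_{[0,\lambda]}\big\|_{C^j([0,\lambda],\R^N)},\qquad j=1,2.
\]

\begin{definition}[{\cite[Definition~5.2]{LuII}}]
For $\mu\in(0,\tau]$, we call $\gamma(\mu)$ a \textsf{bifurcation point relative to $P$} if
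$d_1(\alpha_k)\to0$ for some $\alpha_k\in\mathcal G_{t_k}$ with $t_k\to\mu$.
\end{definition}

Focal points and their multiplicities are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem~5.4]{LuII}}]\label{th:focal}
Under Assumption~\ref{ass} the following hold.
\begin{enumerate}
\item[\rm(i)] The point $\gamma(t)$ is $P$-focal for only finitely many $t\in(0,\tau]$.
\item[\rm(ii)] Every bifurcation point $\gamma(\mu)$ relative to $P$, $\mu\in(0,\tau]$, is $P$-focal.
\item[\rm(iii)] Let $\gamma(\mu)$, $\mu\in(0,\tau)$, be $P$-focal with multiplicity $m$. Then it is
a bifurcation point relative to $P$, and at least one of the following is true.
\begin{enumerate}
\item[\rm(iii-1)] $\mathcal G_\mu$ contains pairwise distinct geodesics $\alpha_k$ with
$d_2(\alpha_k)\to0$.
\item[\rm(iii-2)] For all $\lambda\ne\mu$ near $\mu$ one can choose
$\alpha_\lambda\in\mathcal G_\lambda$ so that $d_2(\alpha_\lambda)\to0$ as $\lambda\to\mu$.
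\item[\rm(iii-3)] For each $\epsilon>0$ there is a one-sided neighborhood $\Lambda^*$ of $\mu$ such
that, for all $\lambda\in\Lambda^*\setminus\{\mu\}$, the set
$\{\alpha\in\mathcal G_\lambda\mid d_1(\alpha)<\epsilon\}$ has at least two elements. If this set is
finite and $m>1$, two of its elements have different speeds, and hence different lengths.
\end{enumerate}
\end{enumerate}
\end{theorem}

Let $\exp^F(u)=\gamma_u(1)$, with open domain $\mathcal D\subset TM$. The
\textsf{normal exponential map} $\exp^{FN}$ is its restriction to
$\mathcal D^\bot:=\mathcal D\cap(TP^\bot\cup 0_{TM}|_P)$.

\begin{theorem}[{\cite[Theorem~5.5]{LuII}}]\label{th:normal}
Let $v$ be a critical point of $\exp^{FN}$. Then $\exp^{FN}$ is injective on no neighborhood of
$v$, and at least one of the following is true.
\begin{enumerate}
\item[\rm(i)] There are pairwise distinct $v_k\in\mathcal D^\bot\setminus\{v\}$ with $v_k\to v$ and
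$\exp^{FN}(v_k)=\exp^{FN}(v)$.
\item[\rm(ii)] For all $\lambda\ne1$ near $1$ one can choose
$v_\lambda\in\mathcal D^\bot\setminus\{v\}$ so that
$\exp^{FN}(\lambda v_\lambda)=\exp^{FN}(\lambda v)$ and $v_\lambda\to v$ as $\lambda\to1$.
\item[\rm(iii)] For each neighborhood $\mathcal O$ of $v$ in $\mathcal D^\bot$ there is a one-sided
neighborhood $\Lambda^*$ of $1$ such that, for all $\lambda\in\Lambda^*\setminus\{1\}$, the set
\[
\{u\in\mathcal O\setminus\{v\}\mid \exp^{FN}(\lambda u)=\exp^{FN}(\lambda v)\}
\]
has at least two elements. If this set is finite and $\dim\ker D\exp^{FN}(v)>1$, then $F$ is not
constant on it.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~5.6]{LuII}}]\label{th:exp}
Let $q\in M$ and let $v$ be a critical point of $\exp^F_q=\exp^F|_{\mathcal D\cap T_qM}$.
Then the conclusions of Theorem~\ref{th:normal} hold with $\exp^F_q$ and $\mathcal D\cap T_qM$ in
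place of $\exp^{FN}$ and $\mathcal D^\bot$.
\end{theorem}

The last two theorems are stated in \cite{LuII} for $\ell=6$. Our proof covers every $\ell\ge3$.

\section{Preliminaries on Finsler geodesics}\label{sec:prelim}

The Legendre map $\dot x\mapsto p=\partial_{\dot x}L(x,\dot x)$ is a $C^{\ell-1}$ diffeomorphism
between the tangent and cotangent bundles with their zero sections removed
(cf.\ \cite[\S14.8]{BCS}). In the variables $(x,p)$ the geodesic equation is the system
\[
\dot x=\dot x(x,p),\qquad \dot p=\partial_xL(x,\dot x(x,p)),
\]
whose right-hand side is $C^{\ell-1}$. So its flow is $C^{\ell-1}$ and geodesics are $C^\ell$.
The Legendre map sends $TP^\bot$ onto the nonzero conormal vectors of $P$, so $TP^\bot$ is a
$C^{\ell-1}$ manifold of dimension $n$. Under Assumption~\ref{ass}, it follows that
\[
x(t,u):=\gamma_u(t),\qquad p(t,u):=\partial_{\dot x}L(\gamma_u(t),\dot\gamma_u(t))
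\]
are $C^2$ in $(t,u)$, for $t$ in an open interval containing $[0,\tau]$ and $u$ in a neighborhood
$\mathcal V$ of $v$ in $TP^\bot$. In particular,
\begin{equation}\label{e:conv}
\gamma_u\to\gamma\ \text{ in }C^2([0,\tau],\R^N)\quad\text{as }u\to v.
\end{equation}

Put $X(t)=d_ux(t,v):T_v(TP^\bot)\to T_{\gamma(t)}M$. The fields $t\mapsto X(t)w$ are exactly the
solutions of the linearized geodesic equation that satisfy the linearization of the condition
$\dot\gamma(0)\in TP^\bot$. These are the \textsf{$P$-Jacobi fields}, and each comes from a unique $w$.
The point $\gamma(t)$, $t>0$, is \textsf{$P$-focal} if a nonzero $P$-Jacobi field vanishes at $t$,
that is, if $X(t)$ is singular. Its \textsf{multiplicity} is $\dim\ker X(t)$.

We use the Gauss lemma in the form
\begin{equation}\label{e:gauss}
p\cdot d_ux=t\,dL(u),
\end{equation}
an identity between $1$-forms on $\mathcal V$. To prove it, note that both sides vanish at $t=0$
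because $u\in TP^\bot$. Their $t$-derivatives agree by the geodesic equation and the constancy of speed:
\[
\partial_t(p\cdot d_ux)=\partial_xL\cdot d_ux+\partial_{\dot x}L\cdot d_u\dot x
=d_u\big[L(x,\dot x)\big]=dL(u).
\]

In a chart around $\gamma(t)$, put $Y(t)=d_up(t,v)$. The linear map $(X(t),Y(t))$ is injective,
because the Legendre map and the time-$t$ flow are local diffeomorphisms. The exterior derivative
of (\ref{e:gauss}) gives
\begin{equation}\label{e:sym}
Y(t)w\cdot X(t)\tilde w=Y(t)\tilde w\cdot X(t)w\qquad\forall\, w,\tilde w\in T_v(TP^\bot).
\end{equation}

\section{Reduction to a function of $m$ variables}\label{sec:red}

The value $\mu=0$ is allowed in the next proposition; we need it for Theorem~\ref{th:focal}(i).

\begin{proposition}\label{prop:red}
Under Assumption~\ref{ass}, let $\mu\in[0,\tau]$ and $m=\dim\ker X(\mu)\ge1$. Near
$(\mu,0)\in\R\times\R^m$ there are $C^2$ maps $(t,\xi)\mapsto u_t(\xi)\in\mathcal V$ and
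$(t,\xi)\mapsto f_t(\xi)\in\R$ with the following properties.
\begin{enumerate}
\item[\rm(a)] Each $u_t$ is injective, $u_t(0)=v$, $f_t(0)=0$ and $\nabla f_t(0)=0$.
\item[\rm(b)] $\nabla f_t(\xi)=0$ if and only if $x(t,u_t(\xi))=\gamma(t)$. In that case
$f_t(\xi)=t\,[L(u_t(\xi))-L(v)]$.
\item[\rm(c)] For $t\ne\mu$, the matrix $(\mu-t)D^2f_t(0)$ is positive definite and $X(t)$ is invertible.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof]
{\bf Step 1} ({\it Coordinates}).
Choose coordinates $x=(x_1,x_2)\in\R^{n-m}\times\R^m$ around $\gamma(\mu)$ in which the image of
$X(\mu)$ is $\R^{n-m}\times\{0\}$. Split $p$, $X$ and $Y$ in the same way. Thus $X_1(\mu)$ is onto
and $X_2(\mu)=0$.

If $X_1(\mu)w=0$, then $X(\mu)w=0$, and (\ref{e:sym}) gives
$Y_1(\mu)w\cdot X_1(\mu)\tilde w=0$ for all $\tilde w$. Hence
\begin{equation}\label{e:ker}
X_1(\mu)w=0\quad\Longrightarrow\quad X(\mu)w=0\ \text{ and }\ Y_1(\mu)w=0.
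\end{equation}
Since $(X(\mu),Y(\mu))$ is injective, so is $(X_1(\mu),Y_2(\mu)):T_v(TP^\bot)\to\R^n$, which is
therefore an isomorphism. By the implicit function theorem, the equations
\begin{equation}\label{e:u}
x_1(t,u)=x_1(t,v),\qquad p_2(t,u)=p_2(t,v)+\xi
\end{equation}
have a unique solution $u=u_t(\xi)$ near $v$ for $(t,\xi)$ near $(\mu,0)$, and it is $C^2$ in
$(t,\xi)$. Uniqueness gives $u_t(0)=v$, and the second equation shows that $u_t$ is injective.

\smallskip
{\bf Step 2} ({\it The function}). Define
\begin{align*}
y_t(\xi)&=x_2(t,u_t(\xi))-x_2(t,v),\\
f_t(\xi)&=t\,[L(u_t(\xi))-L(v)]-p_2(t,u_t(\xi))\cdot y_t(\xi).
\end{align*}
Fix $t$ and differentiate in $\xi$. By (\ref{e:u}) we have $dx_1=0$ and $dp_2=d\xi$. So
(\ref{e:gauss}) reads $t\,d(L\circ u_t)=p_2\cdot dy_t$, and
\[
df_t=p_2\cdot dy_t-p_2\cdot dy_t-y_t\cdot d\xi,\qquad\text{that is,}\qquad \nabla f_t=-y_t.
\]
This proves (a) and (b).

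\smallskip
{\bf Step 3} ({\it The Hessian}).
Let $W(t)=Du_t(0)$. By (\ref{e:u}), $X_1(t)W(t)=0$ and $Y_2(t)W(t)=I_m$. Since $X_2(\mu)=0$,
\[
D^2f_t(0)=-X_2(t)W(t)=(\mu-t)A+o(|t-\mu|),\qquad A:=\dot X_2(\mu)W(\mu).
\]
For $w=W(\mu)\xi$, (\ref{e:ker}) gives $X(\mu)w=0$ and $Y(\mu)w=(0,\xi)$. Differentiating
$p=\partial_{\dot x}L(x,\dot x)$ at $(\mu,v)$ in the direction $w$, we get
\[
(0,\xi)=G\,\dot X(\mu)w,\qquad G:=\partial_{\dot x\dot x}L(\gamma(\mu),\dot\gamma(\mu)).
\]
So $A$ is the lower right $m\times m$ block of the positive definite matrix $G^{-1}$.
Hence $(\mu-t)D^2f_t(0)$ is positive definite for $t\ne\mu$ near $\mu$.

For these $t$ the map $X_1(t)$ is onto, so its kernel has dimension $m$ and equals the image of
$W(t)$. On this kernel $X_2(t)$ is injective, because $X_2(t)W(t)=-D^2f_t(0)$ is invertible.
Thus $X(t)$ is invertible.
\end{proof}

\section{Rabinowitz's alternative by shooting}\label{sec:alt}

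\begin{lemma}\label{lem:shoot}
Let $f$ be $C^2$ near $\bar B_{2r}\subset\R^m$, with $f(0)=0$, $\nabla f(0)=0$ and $D^2f(0)$
positive definite. Suppose that $|\nabla f|\ge\kappa>0$ on the shell $\bar B_{2r}\setminus B_r$.
Let $b\in B_r$ be such that $f(b)<0$ and $f<\kappa r$ on the segment $[0,b]$. Then there are a
point $z\in(0,b]$ and a critical point $c\in B_r\setminus\{0\}$ of $f$ such that
\[
c=z\qquad\text{or}\qquad f(c)<f(z).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Multiplying by a cut-off function equal to $1$ near $\bar B_{2r}$, we may assume that $f$ is a
compactly supported $C^2$ function on $\R^m$. Let $\psi_s$ be the flow of $-\nabla f$, and let
\[
U=\{\xi\mid\psi_s(\xi)\to0\text{ as }s\to+\infty\}.
\]
The equilibrium $0$ is asymptotically stable, so $U$ is an open invariant set containing $0$.
Since $f$ decreases along trajectories, $f\ge0$ on $U$, and thus $b\notin U$. Let $z$ be the first
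point of $[0,b]$, starting from $0$, that is not in $U$.

Along the forward trajectory of a point $\xi\in[0,z)$, the total decrease of $f$ is
$f(\xi)<\kappa r$. Along an arc of a trajectory that crosses the shell, $f$ decreases by
$\int|\nabla f|\,|\dot\psi_s|\,ds\ge\kappa r$. So the forward trajectories of the points of $[0,z)$
stay in $B_{2r}$. By continuity, that of $z$ stays in $\bar B_{2r}$.

As $f$ is bounded, $\int_0^\infty|\nabla f(\psi_s(z))|^2\,ds<\infty$. Hence $\psi_{s_k}(z)$ converges
to a critical point $c\in\bar B_{2r}$ for some sequence $s_k\to\infty$. The shell has no critical
points, so $c\in B_r$. The complement of $U$ is closed and invariant, so $c\notin U$, and in
particular $c\ne0$. If $z$ is critical, then $c=z$. Otherwise $f(c)<f(z)$.
\end{proof}

\begin{proposition}\label{prop:alt}
Let $(t,\xi)\mapsto f_t(\xi)$ be $C^2$ near $\{\mu\}\times\bar B_{2r}\subset\R\times\R^m$, $m\ge1$.
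Suppose that $f_t(0)=0$ and $\nabla f_t(0)=0$ for all $t$, that $(\mu-t)D^2f_t(0)$ is positive
definite for $t\ne\mu$, and that $0$ is the only critical point of $f_\mu$ in $\bar B_{2r}$.
Let $Z_t$ be the set of nonzero critical points of $f_t$ in $\bar B_{2r}$. Then each neighborhood
of $0$ contains $Z_t$ for all $t$ near $\mu$, and at least one of the following is true.
\begin{enumerate}
\item[\rm(A)] $Z_t\ne\emptyset$ for all $t\ne\mu$ near $\mu$.
\item[\rm(B)] For each $t\ne\mu$ in a one-sided neighborhood of $\mu$, either $f_t$ takes two
different values on $Z_t$, or $Z_t$ meets every ray from the origin.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof]
A limit of points of $Z_t$ as $t\to\mu$ is a critical point of $f_\mu$ in $\bar B_{2r}$, so it is $0$.
By compactness this proves the first assertion.

Choose $\kappa>0$, and then $\rho\in(0,r)$, such that the inequalities
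\[
|\nabla f_t|>\kappa\ \text{ on }\bar B_{2r}\setminus B_r,\qquad |f_t|<\kappa r\ \text{ on }\bar B_\rho
\]
hold for $t=\mu$. They persist for $t$ near $\mu$. For such $t$, Lemma~\ref{lem:shoot} applies to
$f=f_t$ if $t<\mu$ and to $f=-f_t$ if $t>\mu$, with any $b\in B_\rho$ at which $f(b)<0$.

\smallskip
{\bf Case 1} ({\it $f_\mu$ takes both signs on $B_\rho$}).
Then so does $f_t$ for $t$ near $\mu$. The lemma gives (A).

\smallskip
{\bf Case 2} ({\it $f_\mu$ does not take both signs on $B_\rho$}).
Replacing $f_t$ by $-f_{2\mu-t}$ if necessary, we may assume that $f_\mu\le0$ on $B_\rho$.
Any zero of $f_\mu$ in $B_\rho$ is then a critical point, so $f_\mu<0$ on $B_\rho\setminus\{0\}$.
Hence $f_t<0$ on $\partial B_{\rho/2}$ for all $t<\mu$ near $\mu$. Fix such a $t$.

Since $0$ is a strict local minimum of $f_t$, the maximum of $f_t$ on $\bar B_{\rho/2}$ is positive.
It is therefore attained at a point $a\in Z_t$. Suppose that $f_t$ is constant on $Z_t$. For any
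$b\in\partial B_{\rho/2}$, the points $z\in(0,b]$ and $c\in Z_t$ given by the lemma satisfy
\[
f_t(c)=f_t(a)\ge f_t(z).
\]
So $c=z$, and $Z_t$ meets the ray through $b$. This proves (B).
\end{proof}

\section{Proofs of Theorems~\ref{th:focal}, \ref{th:normal} and \ref{th:exp}}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{th:focal}]
(i) The set of $t\in[0,\tau]$ at which $X(t)$ is singular is compact. By
Proposition~\ref{prop:red}(c) each of its points is isolated, so it is finite.

(ii) If $X(\mu)$ is invertible, then $(t,u)\mapsto(t,x(t,u))$ is injective near $(\mu,v)$.
Geodesics $\alpha_k\in\mathcal G_{t_k}$ with $t_k\to\mu$ and $d_1(\alpha_k)\to0$ would have initial
velocities $v_k\ne v$ with $v_k\to v$ and $x(t_k,v_k)=x(t_k,v)$. This is impossible.

(iii) Take $u_t$ and $f_t$ from Proposition~\ref{prop:red}. To a nonzero critical point $\xi$ of
$f_\lambda$ we assign the geodesic
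\[
\alpha_{\lambda,\xi}=\gamma_{u_\lambda(\xi)}\big|_{[0,\lambda]}.
\]
By Proposition~\ref{prop:red}(a),(b), it belongs to $\mathcal G_\lambda$. For fixed $\lambda$, distinct
points $\xi$ give distinct geodesics, and distinct critical values give distinct speeds. By
(\ref{e:conv}), $d_2(\alpha_{\lambda,\xi})\to0$ as $(\lambda,\xi)\to(\mu,0)$.

If $0$ is not an isolated critical point of $f_\mu$, we obtain (iii-1). Otherwise
Proposition~\ref{prop:alt} applies for small $r$. Its case (A) gives (iii-2). In case (B), let
$\epsilon>0$. For all $\lambda\ne\mu$ near $\mu$ on the side given by (B), we have
$d_1(\alpha_{\lambda,\xi})<\epsilon$ for every $\xi\in Z_\lambda$. The set $Z_\lambda$ has at least two
points, since $\R^m$ has at least two rays. If $m>1$ and
$\{\alpha\in\mathcal G_\lambda\mid d_1(\alpha)<\epsilon\}$ is finite, then $Z_\lambda$ is finite and
cannot meet every ray. So $f_\lambda$ takes two values on $Z_\lambda$, and the corresponding geodesics
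have different speeds. This is (iii-3).

Each of the three alternatives shows that $\gamma(\mu)$ is a bifurcation point.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{th:normal} and~\ref{th:exp}]
First, a zero vector $0_q$ is not critical. Indeed, the directional derivatives of $\exp^{FN}$ at
$0_q$ include all of $T_qP$ and all of $TP^\bot\cap T_qM$. These vectors span $T_qM$, because for
$w\notin T_qP$ the minimizer of $F$ on $w+T_qP$ lies in $TP^\bot$.

So $v\in TP^\bot$, and Assumption~\ref{ass} holds for some $\tau>1$. For $u\in\mathcal V$ and
$\lambda$ near $1$ we have $u\in\mathcal D^\bot$ and $\exp^{FN}(\lambda u)=x(\lambda,u)$.
In particular $D\exp^{FN}(v)=X(1)$, so Proposition~\ref{prop:red} applies with $\mu=1$ and
$m=\dim\ker D\exp^{FN}(v)$.

Now read the preceding proof of (iii) with the vector $u_\lambda(\xi)$ in place of the geodesic
$\alpha_{\lambda,\xi}$. The speed of that geodesic is $F(u_\lambda(\xi))$, and
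$u_\lambda(Z_\lambda)\subset\mathcal O\setminus\{v\}$ for $\lambda$ near $1$. The three cases there give
(i), (ii) and (iii) of Theorem~\ref{th:normal}. Each of them provides distinct vectors $\lambda u$
and $\lambda v$, arbitrarily close to $v$, with the same image. Theorem~\ref{th:exp} is the case
$P=\{q\}$.
\end{proof}

\begin{remark}
The proof also compares the new geodesics with $\gamma$. In Lemma~\ref{lem:shoot}, take a small closed
ball $D\subset U$ about $0$ with $\eta:=\min_{\partial D}f>0$. Every trajectory starting in
$U\setminus D$ meets $\partial D$. Hence $f\ge\eta$ on $U\setminus D$, and so also on $\partial U$.
The set $\partial U$ is closed, invariant and contains $z$, so it contains $c$, and $f(c)>0$.
Thus all critical points found in the proof of Proposition~\ref{prop:alt} satisfy $(\mu-t)f_t>0$.
By Proposition~\ref{prop:red}(b), the geodesics in (iii-2) and (iii-3) can be chosen longer than
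$\gamma|_{[0,\lambda]}$ when $\lambda<\mu$, and shorter when $\lambda>\mu$.
\end{remark}

\end{document}
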